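# A power divergence of the quenched chiral condensate at every instanton density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the mixing of instanton zero-modes makes the quenched chiral condensate unbounded in the chiral limit, however dense the instanton gas. We use the four-dimensional model of Sharan and Teper with Gaussian zero-modes of width $\sigma$, and take the infinite-volume limit first. If $n$ is the density of charges of each sign and $\delta=1/(16\pi^2n\sigma^4)$, the exponent of the divergence is at least $4\delta/(1+\sqrt{1+12\delta})^2$. This agrees at first order in $\delta$ with the exponent $\delta/(1+\delta)$ suggested by quenched chiral perturbation theory. For the overlap matrix without orthonormalisation, and with arbitrarily weak noise in its entries, we prove the lower bound $\delta/(1+\delta)$ itself for $\delta\le1$, and the bound $1-1/(2\sqrt\delta)$ for $\delta\ge1$. We do not obtain matching upper bounds.

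## I. INTRODUCTION

The Banks–Casher formula [1] ties the chiral condensate to the density $\bar\nu(\lambda)$ of Dirac eigenvalues at $\lambda=0$. An isolated instanton carries an exact zero-mode, so a gas of instantons and anti-instantons is a natural source of small eigenvalues [2]. Whether it gives a finite condensate depends on how these modes mix.

Dowrick and Teper [3] found numerically that in the quenched theory the mixing produces

$$\bar\nu(\lambda)\simeq a+b/\lambda^{d}. \tag{1}$$

Sharan and Teper [4] found this behaviour for several zero-mode wave functions. Their fitted exponent falls with the density, and for their densest gases it is compatible with zero. Whether $d$ vanishes at a finite density was explicitly left open in [5].

The analytic evidence is indirect. Quenched chiral perturbation theory has extra chiral logarithms [6,7], whose leading terms Sharpe [6] summed to a condensate proportional to $m^{-\delta/(1+\delta)}$. At one loop the spectral density diverges logarithmically, and instanton liquid simulations are consistent with this [8]. There are also logarithms in the volume [9]. These calculations assume an effective Lagrangian, and their expansion breaks down as $m\to0$. More recently a singular peak has been reported in lattice QCD at high temperature [10], and reproduced numerically by Kovács [11] in a three-dimensional instanton gas. A fitted power need not be asymptotic, however. In chiral lattice models, Adam et al. [12] find accurate power laws that level off at smaller eigenvalues. We know of no proof that the four-dimensional instanton gas has any divergence.

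In this paper we give such a proof for the Gaussian model of [4], orthonormalisation included. It holds at every density and gives an explicit positive lower bound on $d$. This answers the question of [5] for that model. For a closely related model the bound reaches Sharpe's exponent.

Several of the ideas have a history elsewhere. The topological charge acts as a random field in the sense of Imry and Ma [13]. The response to it is fixed by a statistical tilt symmetry, as for disordered elastic media [14]. The resulting Poisson equation is familiar from random matching [15]. In two dimensions, related mechanisms are known in the quenched Schwinger model [16] and in chiral hopping models [17], where the exponent also changes form at strong disorder. Our contribution is an exact identity for the instanton determinant, together with estimates that control it on the rare configurations responsible for the divergence.

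In the next section we introduce the observables and give a heuristic argument. We then define the model, state the two results and establish a property of the wave functions. Section IV contains the proofs.

## II. THE CHIRAL CONDENSATE AND TOPOLOGY

Let $\lambda_a$ be the Dirac eigenvalues in a volume $V$, and let $E$ denote the ensemble average. We shall use the condensate and a companion quantity,

$$\Sigma_V(m)=\frac1V E\sum_a\frac{m}{\lambda_a^2+m^2},\qquad S_V(m)=\frac1V E\sum_a\frac1{\sqrt{\lambda_a^2+m^2}} . \tag{2}$$

For a spectrum of the form (1) with $0<d<1$, both grow as $m^{-d}$. We always take $V\to\infty$ before $m\to0$, so the $O(\sqrt V)$ exact zero-modes required by the index theorem play no part.

The following argument is only motivation, and the proofs do not use it. The overlap of two Gaussian zero-modes, $w(r)=e^{-r^2/4\sigma^2}$, satisfies

$$w(r-2\sigma^2k)=w(r)\,e^{k\cdot r-\sigma^2k^2}.$$

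Displacing the instantons relative to the anti-instantons is therefore equivalent to rescaling the two chiralities in opposite ways. Suppose that the rescaling multiplies their local condensates by $e^{\pm\theta(x)}$. A displacement that varies in space creates a net charge density, and one finds that this density is $-n\sigma^2\nabla^2\theta$.

In a random gas the charge density is white noise of strength $\chi_t=2n$. In four dimensions $\theta$ then has variance $2\delta\ln m_\pi^{-2}$, where $m_\pi$ is the infrared cut-off and

$$\delta=\frac1{16\pi^2n\sigma^4}. \tag{3}$$

Thus $\Sigma\sim Ee^\theta\sim m_\pi^{-2\delta}$, and with $m_\pi^2\sim m\Sigma$ we obtain $\Sigma\sim m^{-\delta/(1+\delta)}$. If we read $2n\sigma^2$ as $f_\pi^2$, then (3) is the usual quenched parameter $\chi_t/8\pi^2f_\pi^4$.

The difficulty is that the equivalence is exact only for special displacements. In general it leaves errors in the Dirac matrix that are far larger than the eigenvalues of interest.

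## III. THE MODEL

### A. The Dirac matrix

Instantons and anti-instantons form independent Poisson processes, each of density $n$, on a four-torus of volume $V$. Their positions are $x_i$, their charges are $q_i=\pm1$, and their total number is $\mathcal N$. We set $\sigma=1$, so that

$$\psi(z)=\pi^{-1}e^{-z^2/2},\qquad w(r)=e^{-r^2/4}.$$

Sums over periodic images are understood. The matrix $U$ has entries $w(x_i-x_j)$ between like charges, the matrix $H$ has these entries between unlike charges, and all other entries vanish.

*Model I* is the Gaussian model of [4]. After orthonormalisation its eigenvalues solve $Hc=\lambda Uc$, up to a constant that sets the unit of mass. By the Cauchy–Schwarz inequality, $|\lambda|\le1$.

*Model II* takes the eigenvalues of the overlap matrix itself, as in [2,11]. Each entry $H_{ij}=H_{ji}$ is multiplied by $e^{-s_{ij}}$, where the $s_{ij}$ are independent and uniform on $[0,s_0]$. The number $s_0>0$ is fixed and may be as small as we like.

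Define

$$d_{\rm I}=\frac{4\delta}{(1+\sqrt{1+12\delta})^2},\qquad
d_{\rm II}=\begin{cases}\delta/(1+\delta),&\delta\le1,\\ 1-1/(2\sqrt\delta),&\delta\ge1.\end{cases} \tag{4}$$

**Result 1.** *In model I, let $n>0$ and $0<d<d_{\rm I}$. For all sufficiently small $m$ and all $V\ge V_0(m)$, we have $S_V(m)\ge m^{-d}$.*

**Result 2.** *In model II, let $n>0$ and $0<d<d_{\rm II}$. For all sufficiently small $m$ and all $V\ge V_0(m)$, we have $\Sigma_V(m)\ge m^{-d}$.*

Consider any infinite-volume limit point of the mean spectral measure. The number of modes per unit volume in $[-\lambda,\lambda]$ cannot be $O(\lambda^{1-d})$ for any $d$ below the relevant bound in (4), since this would give $\Sigma\le S=O(m^{-d})$. In particular, the exponent in (1) must be at least that bound.

For $|\lambda|,m\le1$ we also have $(\lambda^2+m^2)^{-1/2}\le5\int_m^2dm'/(\lambda^2+m'^2)$. In model I this gives $S(m)\le5\int_m^2\Sigma(m')\,dm'/m'$, and hence

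$$\max_{m\le m'\le2}\Sigma(m')\ge m^{-d_{\rm I}+o(1)} . \tag{5}$$

Ensembles with a fixed number of charges and $Q=0$ have the same limits. They differ from ours by $O(\sqrt V)$ charges, and eigenvalues interlace when a charge is added.

From now on $\ell=\ln(1/m)$. Constants $C,c>0$ may depend on fixed parameters, but not on $m$ or $V$. All estimates are for $m\to0$, uniformly in $V\ge V_0(m)$.

### B. Poisson averages

We need three standard facts about a Poisson configuration $\eta$.

The first is Mecke's formula ([18], Theorem 4.1):

$$E\sum_iY(x_i,q_i,\eta\setminus i)=n\sum_q\int dx\,E\,Y(x,q,\eta).$$

The second is the Harris–FKG inequality ([18], Theorem 20.4). Suppose that two square-integrable functions both increase when a point of a given set is added, and both decrease when any other point is added. Then their covariance is non-negative. We use it for functions that are *increasing* in all points. We also use it for *charge-increasing* functions, which increase with the instantons and decrease with the anti-instantons. Monotonicity is meant in the weak sense.

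The third is Wu's inequality ([19], Proposition 3.1). If the mean number of points is $\Lambda$, and adding a point changes $Y$ by at most $D$, then

$$P(Y-EY>r)\le\exp\Big[-\frac r{2D}\ln\Big(1+\frac r{D\Lambda}\Big)\Big]. \tag{6}$$

### C. Zero-mode wave functions

Charges can lie arbitrarily close together, so $U$ has arbitrarily small eigenvalues. We shall show that this is a local effect. There are translation-covariant weights $0<\kappa_i\le1$, which decrease when points are added, such that

$$\sum_i\kappa_ic_i^2\le c^TUc,\qquad E\big[\ln(1/\kappa_x)\big]^k\le C_k\quad(k=1,2,\dots). \tag{7}$$

Here $\kappa_x$ is the weight of a point added at $x$ to a Poisson gas of density at most $2n$.

#### 1. The weights

It suffices to treat one sign of charge. Lift the points and coefficients periodically to $\mathbb R^4$ and put $\Psi(z)=\sum_jc_j\psi(z-x_j)$. Then $c^TUc$ is the integral of $\Psi^2$ over the torus.

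Call a function $h(r)=\int e^{ip\cdot r}d\mu(p)$ admissible at $x_i$ if

$$h(0)=1,\qquad\sum_{j\ne i}|h(r_j)|\,w(r_j)\,e^{|r_j|}\le\tfrac12,\qquad r_j=x_j-x_i .$$

Let $A_i\ge1$ be the infimum of $\int e^{p^2}d|\mu|$ over admissible $h$. It increases when points are added. We have

$$w(r)e^{ip\cdot r}=e^{p^2}\int\psi(z)\,e^{2ip\cdot z}\,\psi(z-r)\,dz .$$

Inserting this in $\sum_jc_jh(r_j)w(r_j)$ gives

$$|c_i|\le A_ia_i+\tfrac12\sup_je^{-|x_i-x_j|}|c_j|,\qquad a_i=\int\psi(z-x_i)|\Psi(z)|\,dz .$$

Multiply by $e^{-|x_l-x_i|}$, take the supremum over $i$, and absorb the last term on the left. We obtain $|c_l|\le2\sup_ie^{-|x_l-x_i|}A_ia_i$. Since $a_i^2\le C\int e^{-|z-x_i|}\Psi^2$, it follows that

$$c_l^2\le C\hat A_l\int e^{-|z-x_l|}\Psi(z)^2dz,\qquad \hat A_l=\sup_ie^{-|x_l-x_i|}A_i^2 .$$

Let $n_l\ge1$ count the points within unit distance of $x_l$. Covering space by cubes of unit diameter shows that $\sum_le^{-|z-x_l|}/n_l\le C$. Hence $\kappa_l=1/(Cn_l\hat A_l)$ satisfies the first part of (7).

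#### 2. Their moments

Fix $k$. Let $\rho$ be the smaller of 1 and the distance from $x_i$ to its $(k+1)$-th nearest neighbour. Let $J(r)$ be the average of $e^{ip\cdot r}$ over $|p|\le1$, so that $|J(r)|\le e^{-c}$ for $|r|\ge1$. Take

$$h(r)=J(r/\rho)^N\prod_{0<|r_j|<\rho}\frac{\sin(|r_j|-r\cdot r_j/|r_j|)}{\sin|r_j|}.$$

This vanishes at the neighbours appearing in the product. Its measure $\mu$ is supported in $|p|\le N/\rho+k$ and has total variation at most $T=\prod 2/|r_j|$. For $|r|\ge\rho$ we have $|h|\le Te^{-cN}$. So $h$ is admissible with

$$N=\Big\lceil c^{-1}\ln\Big(2T\sum_jw(r_j)e^{|r_j|}\Big)\Big\rceil,$$

and $\ln A_i\le\ln T+(N/\rho+k)^2$.

All moments of $\ln T$ and $N$ are bounded, and $P(\rho<s)\le Cs^{4(k+1)}$. The Cauchy–Schwarz inequality then bounds the $k$-th moment of $\ln A_i$. If a second point is held fixed at distance $r$ from $x_i$, we repeat the construction with one more neighbour. The bound acquires only a power of $1+\ln_+(1/r)$, which is locally integrable.

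Finally, with $u_i=2\ln A_i$ and distances measured on the torus,

$$(\ln\hat A_l)^k\le\sum_i(u_i-|x_i-x_l|)_+^k\le\sum_i\frac{(1+u_i)^{k+5}}{(1+|x_i-x_l|)^5}.$$

By Mecke's formula the right side has bounded mean. The moments of $n_l$ are also bounded, and this completes the proof of (7).

## IV. QUENCHED QCD

We treat the two models together as far as possible. In each we consider the problem $Hc_a=\lambda_aBc_a$, with real eigenvectors normalised by $c_a^TBc_b=\delta_{ab}$.

In model II we set $B=1$, $\kappa_i=1$ and $Z=\Sigma_V(m)$. In model I we fix a small $\epsilon>0$ and set

$$\vartheta=m^\epsilon,\qquad\tau=e^{-1/\vartheta},\qquad B=U+\tau .$$

We then let $Z$ be the quantity $S_V(m)$ calculated from these modified eigenvalues.

The modification is harmless. Let $\mathcal N_\tau$ count the points with $\kappa_i<\tau$. By (7), $E\mathcal N_\tau/V\le C_k\vartheta^k\le m$ for a suitable $k$. On vectors that vanish at these points, $B\le2U$. By the min-max principle, the number of modified eigenvalues in $[-\lambda,\lambda]$ is at most the number of original ones in $[-2\lambda,2\lambda]$, plus $2\mathcal N_\tau$. Therefore

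$$Z\le2S_V(m)+2\qquad\text{(model I)}. \tag{8}$$

In both models it remains to bound $Z$ from below.

### A. Adding a charge

Define

$$M=mB+iH,\qquad F=\ln\det M,\qquad G=M^{-1}=\sum_a\frac{c_ac_a^T}{m+i\lambda_a}. \tag{9}$$

Multiplying each component of an eigenvector by $q_i$ reverses its eigenvalue. So $F$ is real, the blocks of $G$ between like charges are real and positive definite, and those between unlike charges are imaginary. At fixed $m$ the norm of $G$ is bounded uniformly over configurations, which justifies the averages below.

Add a charge $q$ at $x$, and denote the enlarged matrices by primes. If $z$ is the new off-diagonal column of $M'$, block inversion gives

$$\frac{\det M'}{\det M}=\frac1{G'_{xx}}=M'_{xx}-z^TGz,\qquad G'_{ii}-G_{ii}=\frac{(G'_{ix})^2}{G'_{xx}} . \tag{10}$$

We define

$$\phi_q(x)=F'-F=-\ln G'_{xx},\qquad\theta(x)=\tfrac12\big[\phi_-(x)-\phi_+(x)\big]. \tag{11}$$

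In model II these are to be averaged over the $s_{ij}$.

The last expression in (10) has the sign of $q_iq$. A diagonal element of $G$ thus increases when a like charge is added and decreases when an unlike charge is added. It follows that $\theta(x)$ is charge-increasing. By the symmetry between the two charges, $E\theta(x)=0$.

### B. Displacing the charges

For a smooth function $g$ on the torus, put

$$\mathcal D=\sum_iq_i\nabla g(x_i)\cdot\nabla_{x_i},\qquad\Gamma={\rm diag}\big(q_ig(x_i)\big),\qquad\zeta(g)={\rm tr}\,\Gamma .$$

Since $\nabla w=-rw/2$, we have $\mathcal DH=-\{\Gamma,H\}+X$. Here $X$ is symmetric. It is obtained from $H$ by multiplying the overlap of an instanton at $x$ with an anti-instanton at $y$, image by image, by

$$e_g(x,y)=g(x)-g(y)-\tfrac12(x-y)\cdot\big[\nabla g(x)+\nabla g(y)\big]. \tag{12}$$

This is the error of the trapezoidal rule, and is of third order in derivatives of $g$. From $\mathcal DF={\rm tr}\,G\,\mathcal DM$ we obtain the exact identity

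$$\mathcal DF=-2\zeta(g)+R(g),\qquad R(g)=i\,{\rm tr}\,GX+m\,{\rm tr}\,G\big(\mathcal DB+\{\Gamma,B\}\big). \tag{13}$$

The remainder $R(g)$ is real and linear in $g$.

### C. Selecting a fluctuation

We now select configurations with an excess of instantons around the origin on many scales. Fix an integer $K\ge1$ and a number $\gamma>0$. Let $t_0<\dots<t_K$ be a geometric sequence of fixed positive powers of $1/m$, and write $\Delta=\ln(t_k/t_{k-1})$.

Let $p_t$ be the heat kernel $(4\pi t)^{-2}e^{-x^2/4t}$, and define

$$v=\int_{t_0}^{t_K}p_t\,dt,\qquad-\nabla^2v=p_{t_0}-p_{t_K}. \tag{14}$$

Before summing over images, $v=(e^{-x^2/4t_K}-e^{-x^2/4t_0})/4\pi^2x^2$. Let $b_k$ be this function multiplied by a smooth cut-off with values in $[0,1]$. The cut-off is supported in $t_{k-1}<x^2<t_k$, equals 1 on $2t_{k-1}\le x^2\le t_k/2$, and has gradient at most $C/|x|$. Then

$$0\le\sum_kb_k\le v\le\frac C{t_0},\qquad\|\nabla v\|_2^2+\|\nabla b_k\|_2^2\le\frac C{t_0},\qquad\int b_k^2=\frac\Delta{16\pi^2}+O(1). \tag{15}$$

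The variables $\zeta_k=\zeta(b_k)$ are independent. For each fixed real $s$,

$$\ln Ee^{s\zeta_k}=2n\int(\cosh sb_k-1)=s^2n^2\delta\Delta+o(\ell).$$

Introduce the weights

$$\Phi_k=\exp\big[-\ell\,(n\gamma\Delta-\zeta_k)_+\big],\qquad\Phi=\prod_{k=1}^K\Phi_k,\qquad\langle Y\rangle=\frac{E\,\Phi Y}{E\,\Phi}.$$

The Gärtner–Ellis theorem ([20], Theorem 2.3.6) turns the limiting Gaussian generating function into the Gaussian tail exponent:

$$E\Phi_k\ge P(\zeta_k>n\gamma\Delta)\ge\exp\big[-\gamma^2\Delta/4\delta-o(\ell)\big]. \tag{16}$$

In particular $E\Phi\ge m^C$. The weighted average has three properties.

(i) If $Y$ is charge-increasing, then $\langle Y\rangle\ge EY$. This is the Harris–FKG inequality, since $\Phi$ is charge-increasing.

(ii) If $Y\ge0$ is increasing, then $\langle Y\rangle$ is at most the mean of $Y$ in a Poisson gas of density $2n$. Indeed, adding a point changes $\ln\Phi$ by at most $C\ell/t_0<\ln2$. The density of our weighted measure relative to that gas is proportional to $2^{-\mathcal N}\Phi$, and so is decreasing. The Harris–FKG inequality applies again.

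(iii) We have $\langle\zeta(v)\rangle\ge n\gamma K\Delta-o(\ell)$. By (i), $\langle\zeta(v-\sum b_k)\rangle\ge0$. Moreover $\langle(n\gamma\Delta-\zeta_k)_+\rangle\le\sqrt\ell+o(1)$, because $ue^{-\ell u}$ is smaller than any power of $m$ for $u\ge\sqrt\ell$.

### D. The basic inequality

Put

$$L=\ln\frac{1+Z}{E\Phi}.$$

Since $Z\le2n/m$, we have $L=O(\ell)$. We first show that, for either charge and every $x$,

$$\big\langle(\pm\phi_q(x))_+\big\rangle\le L+C . \tag{17}$$

Suppose that $0\le Y\le Y_1Y_2$, where $EY_1\le C(1+Z)$. Suppose also that $Y_2\ge1$ is increasing and that $\ln Y_2$ has bounded mean at density $2n$. Jensen's inequality, $\Phi\le1$ and (ii) then give $\langle\ln_+Y\rangle\le L+C$. We apply this to $G'_{xx}$ and to its reciprocal.

For $Y=G'_{xx}$ take $Y_1=\kappa_xG'_{xx}$ and $Y_2=1/\kappa_x$. By (7), $\sum_i\kappa_ic_a(i)^2\le1$. Mecke's formula therefore gives

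$$nEY_1\le\frac1VE\sum_i\kappa_iG_{ii}\le Z .$$

For $Y=1/G'_{xx}$ we have $Y\le C+|z^TGz|$ from (10). In model I, Parseval's formula gives $\int dx\,|z^Tc_a|^2\le Cc_a^TUc_a\le C$, because the Fourier transform of $w$ is positive and bounded. By (9) and translation invariance, $EY\le C(1+Z)$, so we may take $Y_2=1$.

In model II the vector $z$ is supported on one sign of charge, where $G$ is positive definite. Hence

$$Y\le C\Big(1+\sum_iw(x-x_i)G_{ii}\Big)\Big(1+\sum_iw(x-x_i)\Big),$$

which is a product of the required kind. This proves (17).

Now take $g=v$ in (13). Let $\Phi'$ be the weight after a charge $q$ is added at $x$. Mecke's formula and an integration by parts give

$$E\,\Phi\,\mathcal DF=n\sum_qq\int dx\,E\big[\Phi'\,\nabla v\cdot\nabla\phi_q\big]
=-n\sum_qq\int dx\,E\big[\phi_q\,(\Phi'\nabla^2v+\nabla v\cdot\nabla\Phi')\big].$$

We have $|\Phi'-\Phi|\le C\ell\Phi/t_0$ and $|\nabla\Phi'|\le2\ell\Phi\sum_k|\nabla b_k|$. Using (13)–(15) and (17), we find

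$$2n\int(p_{t_0}-p_{t_K})\langle\theta\rangle\,dx=2\langle\zeta(v)\rangle-\langle R(v)\rangle+O(\ell^2/t_0). \tag{18}$$

This is the precise form of the Poisson equation of Section II.

By (i) and (17), $0\le\langle\theta(x)\rangle\le L+C$. The left side of (18) is thus at most $2n(L+C)$. Together with (iii), this yields

$$L\ge\gamma K\Delta-\frac{|\langle R(v)\rangle|}{2n}-o(\ell). \tag{19}$$

In each model we shall show that the remainder is negligible if $Z$ is too small. Equation (19) then gives a contradiction.

### E. Orthonormalised zero-modes

#### 1. The remainder

For model I we must estimate $R$ without paying for the small eigenvalues of $U$. For coefficients on one sign of charge, define

$$\|c\|_s^2=\int\Big|\sum_ic_i\,p_{s/2}(z-x_i)\Big|^2dz=\frac1V\sum_pe^{-sp^2}\Big|\sum_ic_ie^{ip\cdot x_i}\Big|^2 .$$

For a vector on both signs, add the two contributions. The norm decreases with $s$, and $c^TUc=16\pi^2\|c\|_1^2$.

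Let $s'=st/(s+t)$. The product of two Gaussians is

$$p_{t/2}(x-y)\,p_{s/2}(x-z)=p_{(s+t)/2}(y-z)\,p_{s'/2}\Big(x-z-\frac{s(y-z)}{s+t}\Big).$$

Multiply by a bounded function $\xi(y)$, integrate over $y-z$, and apply Minkowski's inequality in $z$. This gives

$$\|(p_{t/2}*\xi)\,c\|_s\le\|\xi\|_\infty\|c\|_{s'}, \tag{20}$$

where a function acts on $c$ through its values at the points $x_i$.

Let $g=p_t*\xi$, with $|\xi|\le1$ and $\vartheta t\ge100$. For a multi-index $\alpha$, the Hermite norms give $\|\partial^\alpha p_{t/2}\|_{L^1}\le\sqrt{\alpha!}\,t^{-|\alpha|/2}$. Writing $\partial^\alpha g=p_{t/2}*(\partial^\alpha p_{t/2}*\xi)$ and using (20), we obtain

$$\|(\partial^\alpha g)c\|_{1-\vartheta}\le\sqrt{\alpha!}\;t^{-|\alpha|/2}\,\|c\|_{1-2\vartheta}.$$

Cauchy's estimate on the polydisc with radii $\sqrt{\vartheta\alpha_j}$ gives

$$|\partial_p^\alpha e^{-p^2}|\le\sqrt{\alpha!}\;(e/\sqrt\vartheta)^{|\alpha|}\,e^{-(1-\vartheta)p^2}.$$

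Up to a constant, the left side is the modulus of the Fourier transform of $r^\alpha w(r)$. So if $c$ and $c'$ are each supported on one sign of charge, and $r=x_i-x_j$, then

$$\Big|\sum_{ij}c_ic'_j\,w(r)\frac{r^\alpha\partial^\alpha g(x_j)}{\alpha!}\Big|\le C\Big(\frac e{\sqrt{\vartheta t}}\Big)^{|\alpha|}\|c\|_{1-2\vartheta}\|c'\|_{1-2\vartheta}. \tag{21}$$

The function $g$ is entire, and the Taylor series of (12) is

$$e_g(x_i,x_j)=\sum_{|\alpha|\ge3}\Big(1-\frac{|\alpha|}2\Big)\frac{r^\alpha\partial^\alpha g(x_j)}{\alpha!}.$$

Summing (21), we find $|c^TXc|\le C(\vartheta t)^{-3/2}\|c\|_{1-2\vartheta}^2$.

Between like charges $q$, the entries of $\mathcal DU+\{\Gamma,U\}$ are

$$q\,w(r)\Big[g(x_i)+g(x_j)-\tfrac12r\cdot\big(\nabla g(x_i)-\nabla g(x_j)\big)\Big].$$

The same expansion, now starting at $\alpha=0$, bounds this quadratic form by $C\|c\|_{1-2\vartheta}^2$. The rest of $\mathcal DB+\{\Gamma,B\}$ is $2\tau\Gamma$, whose form is bounded by $2c^TBc$.

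It remains to evaluate these bounds on the eigenvectors. Considering $p^2\le8/\vartheta$ and $p^2>8/\vartheta$ separately, we have for $\vartheta\le1/8$

$$e^{-(1-2\vartheta)p^2}\le e^{16}e^{-p^2}+\tau^2e^{-p^2/2}.$$

Hence $\|c_a\|^2_{1-2\vartheta}\le C+\tau^2\|c_a\|_{1/2}^2$. Since $\sum_ac_ac_a^T=B^{-1}\le1/\tau$, we also have $\sum_a\|c_a\|^2_{1/2}\le C\mathcal N/\tau$. Now $m\le|m+i\lambda_a|\le2$ and $\tau\le m$. Inserting (9) in (13), we conclude that for every configuration

$$|R(p_t*\xi)|\le C\big[(\vartheta t)^{-3/2}+m\big]\sum_a\frac1{|m+i\lambda_a|}. \tag{22}$$

Choose $\xi(z)$ to be the sign of $R(p_t(\cdot-z))$. By linearity the left side of (22) becomes $\int dz\,|R(p_t(\cdot-z))|$. By translation invariance its mean is $VE|R(p_t)|$. Integrating over $t$ and using $\Phi\le1$, we obtain

$$|\langle R(v)\rangle|\le C\big(\vartheta^{-3/2}t_0^{-1/2}+mt_K\big)\,e^L . \tag{23}$$

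#### 2. The exponent

Let $0<\epsilon<\beta<1/3$, and choose

$$K=1,\qquad t_0=m^{-2\beta},\qquad t_1=m^{\beta-1},\qquad\gamma=\frac\beta{1-3\beta}.$$

Then $\gamma\Delta=\beta\ell$, and (23) reads $|\langle R(v)\rangle|\le Cm^{\beta-3\epsilon/2}e^L$.

If $L\le(\beta-2\epsilon)\ell$, the remainder tends to zero and (19) gives $L\ge\beta\ell-o(\ell)$. This is a contradiction for small $m$. So $L>(\beta-2\epsilon)\ell$, and by (16),

$$\frac{\ln(1+Z)}\ell\ge\beta-\frac{\beta^2}{4\delta(1-3\beta)}-2\epsilon-o(1).$$

The first two terms on the right are largest at $1-3\beta=(1+12\delta)^{-1/2}$, where they equal $d_{\rm I}$. Since $\epsilon$ is arbitrary, (8) gives Result 1. $\square$

### F. Overlaps with noise

#### 1. The overlap term

In model II the noise controls the first term of $R$ directly. That term is $\sum X_{ij}\,\partial F/\partial H_{ij}$, summed over unlike pairs, and $|\partial F/\partial H_{ij}|=2|G_{ij}|\le2/m$.

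Varying one $s_{ij}$ over its range changes $M$ by a matrix of rank two and bounded norm. It therefore changes $F$ by at most $2\ln(1+C/m)$. Since $H_{ij}\,\partial F/\partial H_{ij}=-\partial F/\partial s_{ij}$, the average of this quantity over $s_{ij}$ is $O(\ell)$.

After averaging over the noise, an image at separation $r$ thus contributes $e_v$ with a coefficient of modulus at most

$$C\min\big(\ell,\,e^{-r^2/4}/m\big)\le C\ell\,e^{-r^2/4\ell}.$$

The sum of these bounds over all pairs, weighted by $|e_v|$, is an increasing function, so (ii) applies. Taylor's formula gives

$$\int dx\,|e_v(x,x-r)|\le C|r|^3\|\nabla^3v\|_{L^1}\le C|r|^3t_0^{-1/2}.$$

Integrating over $r$, we find

$$|\langle{\rm tr}\,GX\rangle|\le C\ell^{9/2}t_0^{-1/2}=o(1). \tag{24}$$

#### 2. The mass term

The second term of $R(v)$ is $2m\sum_iq_iv(x_i)G_{ii}$. Its modulus is at most $2\sum_kY_k$, where

$$Y_k=m\sum_iv_k(x_i)G_{ii},\qquad v_k=\int_{t_{k-1}}^{t_k}p_t\,dt .$$

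We again average over the noise. Translation invariance gives $EY_k\le mZt_k$. Dividing this by the whole of $E\Phi$ would lose too much, so we show that the inner scales can be left out.

From $G'+G'^\dagger=2mG'^\dagger G'$ we have $m\sum_i|G'_{ix}|^2=G'_{xx}$, where the sum includes the new point. By (10), adding a point therefore changes $Y_k$ by at most $\|v_k\|_\infty\le C/t_{k-1}$.

For $k\ge3$, let $\bar Y_k$ be the conditional mean of $Y_k$ given the points outside the ball $x^2\le t_{k-2}$. Apply (6) to the points inside, with $D=C/t_{k-1}$ and $\Lambda=Ct_{k-2}^2$. For $r\ge1$ it gives

$$P(Y_k-\bar Y_k>r)\le\exp(-c\,r\,e^\Delta).$$

Thus $E(Y_k-\bar Y_k-1)_+$ is smaller than any power of $m$, and $\langle Y_k\rangle\le2+\langle\bar Y_k\rangle$.

The factors $\Phi_j$ with $j\le k-2$ depend only on the points inside the ball, and they cancel from $\langle\bar Y_k\rangle$. At most $K-k+2$ factors remain. If $\gamma^2\le4\delta$, each has mean at least $e^{-\Delta-o(\ell)}$ by (16). Hence

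$$\langle Y_k\rangle\le2+mZt_k\,e^{(K-k+2)\Delta+o(\ell)}=2+mZt_K\,e^{2\Delta+o(\ell)}. \tag{25}$$

For $k\le2$ the same bound follows without conditioning.

#### 3. The exponent

Fix $0<d<d_{\rm II}$ and choose

$$\gamma=\min(2\delta,2\sqrt\delta),\qquad\Delta=\frac{(1-d)\ell}{K+4},\qquad t_k=e^{(k+1)\Delta}.$$

Suppose that $Z<m^{-d}$. Then $mZt_Ke^{2\Delta}<e^{-\Delta}$, so (24) and (25) give $\langle R(v)\rangle=O(1)$. Equations (16) and (19) now imply

$$d\,\ell\ge\Big(\gamma-\frac{\gamma^2}{4\delta}\Big)K\Delta-o(\ell).$$

For every $\delta$, our choice of $\gamma$ gives $\gamma-\gamma^2/4\delta=d_{\rm II}/(1-d_{\rm II})$. Therefore

$$\frac d{1-d}\ge\frac K{K+4}\,\frac{d_{\rm II}}{1-d_{\rm II}}-o(1).$$

This is false when $K$ is large and fixed and $m$ is small. Result 2 follows. $\square$

## V. CONCLUSIONS

We have shown that the divergence seen numerically in the Gaussian instanton gas of [4] survives the thermodynamic limit and persists to arbitrarily small eigenvalues. It is at least a power, so a purely logarithmic singularity is excluded. There is no density above which it disappears.

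For a dense gas $d_{\rm I}=\delta+O(\delta^2)$, so the exponent cannot fall faster than the inverse of the density. With the identification $f_\pi^2=2n\sigma^2$, the leading term is the coefficient of the quenched chiral logarithm. This gives a quantitative form to the link with chiral perturbation theory proposed in [4].

The Gaussian ensembles of [4] have $\sigma=0.074$ and $n\simeq63f$, where $f$ is the packing fraction. Thus $\delta\simeq3.35/f$, and (4) gives $d_{\rm I}\simeq0.24$, $0.20$ and $0.13$ at $f=1$, $2.5$ and $10$. The Gaussian fits reported there are $0.59$ to $0.63$ at $f=1$, depending on the volume, and $0.29$ at $f=2.5$. They respect the bound.

Our results have definite limits. They are lower bounds, and do not exclude a stronger singularity or establish the exact form (1). In model I we control $S(m)$ and the running maximum (5), rather than $\Sigma(m)$ at each mass. The bound $d_{\rm I}$ is always below $1/3$, and is presumably far from sharp for a dilute gas. The loss occurs in (23), which bounds the remainder by the singular quantity under study. We conjecture that $d_{\rm II}$ is the exact exponent in both models. Finally, the proof uses both the Gaussian overlap and the independence of the charges, so it does not cover the other wave functions of [4] or ensembles weighted by a quark determinant.

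## REFERENCES

[1] T. Banks and A. Casher, Nucl. Phys. B169 (1980) 103.

[2] D. Diakonov and V. Petrov, Nucl. Phys. B272 (1986) 457; T. Schäfer and E. Shuryak, Rev. Mod. Phys. 70 (1998) 323.

[3] N. Dowrick and M. Teper, Nucl. Phys. B (Proc. Suppl.) 42 (1995) 237.

[4] U. Sharan and M. Teper, hep-ph/9910216.

[5] U. Sharan and M. Teper, hep-lat/9812009.

[6] S. Sharpe, Phys. Rev. D46 (1992) 3146.

[7] C. Bernard and M. Golterman, Phys. Rev. D46 (1992) 853.

[8] J. Osborn, D. Toublan and J. Verbaarschot, Nucl. Phys. B540 (1999) 317; J. Osborn and J. Verbaarschot, hep-ph/9803419.

[9] P. Damgaard, hep-lat/0105010.

[10] A. Alexandru and I. Horváth, Phys. Rev. D100 (2019) 094507.

[11] T. G. Kovács, Phys. Rev. Lett. 132 (2024) 131902.

[12] J. Adam, A. Alexandru, N. S. Dhindsa, I. Horváth, F. X. Lee and N. Mathur, arXiv:2610.35524.

[13] Y. Imry and S.-k. Ma, Phys. Rev. Lett. 35 (1975) 1399; M. Aizenman and J. Wehr, Commun. Math. Phys. 130 (1990) 489.

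[14] U. Schulz, J. Villain, E. Brézin and H. Orland, J. Stat. Phys. 51 (1988) 1.

[15] S. Caracciolo, C. Lucibello, G. Parisi and G. Sicuro, Phys. Rev. E90 (2014) 012118; L. Ambrosio, F. Stra and D. Trevisan, arXiv:1611.04960.

[16] A. Smilga, Phys. Rev. D46 (1992) 5598; P. Damgaard, U. Heller, R. Narayanan and B. Svetitsky, hep-lat/0504012.

[17] O. Motrunich, K. Damle and D. Huse, Phys. Rev. B65 (2002) 064206; P. Ostrovsky et al., arXiv:1404.6139.

[18] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017).

[19] L. Wu, Probab. Theory Relat. Fields 118 (2000) 427.

[20] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998).
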